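\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\GR}{\Gr_{G,\Ran(X)}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
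\newcommand{\m}{\mathfrak{m}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{$\Gr_{G,\Ran(X)}$ is seminormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth curve and $G$ a split reductive group over a field $k$. In characteristic zero, Tao proved that the Beilinson--Drinfeld Grassmannian $\GR$ is reduced. We prove that it is seminormal, in every characteristic and also over $\BZ$: it is the presheaf colimit of the seminormalizations of the ind-schemes $\Gr_{G,X^I}$. It is not normal in general. We also determine exactly which smooth affine group schemes over $X$ have a reduced Ran Grassmannian. They are those whose generic fiber has unirational identity component over $\bar k(X)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The affine Grassmannian}\label{setup}

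Let $\Lambda$ be a reduced excellent ring, for instance a field or $\BZ$. Let $X$ be a smooth quasi-projective $\Lambda$-scheme of pure relative dimension one, and let $G$ be a smooth affine group scheme over $X$. For a nonempty finite set $I$, an $S$-point of $\Gr_I=\Gr_{G,X^I}$ consists of \emph{marked points} $x_i\in X(S)$ for $i\in I$, a $G$-torsor on $X_S$, and a trivialization of this torsor away from the graphs of the $x_i$.

We assume throughout that each $\Gr_I$ is an increasing union of quasi-projective $\Lambda$-schemes along closed embeddings. This holds whenever $G$ embeds in the automorphism group of a vector bundle with quasi-affine quotient. In particular it is automatic if $\Lambda$ is a field, or if $G$ is a split reductive group; see \cite[Thm.~3.1.3]{Z} and \cite[\S3]{HR}.

Let $\mathcal S$ be the category of nonempty finite sets and surjections, and put
\[
\GR=\colim_{I\in\mathcal S^{\mathrm{op}}}\Gr_I .
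\]
Colimits are taken in presheaves of sets on affine $\Lambda$-schemes. Let $\Gr_I^{\red}$ and $\Gr_I^{\sn}$ be the colimits of the reductions and of the seminormalizations of the finite type closed subschemes of $\Gr_I$. We call $\GR$ \emph{reduced}, respectively \emph{seminormal}, if the map
\[
\colim_I\Gr_I^{\red}\to\GR,\qquad\text{respectively}\qquad\colim_I\Gr_I^{\sn}\to\GR,
\]
is an isomorphism. The first notion is due to Tao, who proved that $\GR$ is reduced when $\Lambda$ is a field of characteristic zero and $G$ is split reductive \cite[Thm.~1.2.1]{T}.

\subsection{The main results}

Our first theorem strengthens Tao's conclusion and removes the restriction on the characteristic.

\begin{thm}\label{thmA}
Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ is seminormal (for example, any field, or $\BZ$) and $G$ is reductive over $X$.
\item $\Lambda$ is a perfect field and $G$ is pulled back from a smooth affine group over $\Lambda$.
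\end{enumerate}
Then:
\begin{enumerate}[label=(\roman*)]
\item $\GR$ is reduced and seminormal.
\item Every map from an affine scheme to $\GR$ factors through a seminormal affine $\Lambda$-scheme of finite type.
\end{enumerate}
\end{thm}

In (ii), `seminormal' cannot be replaced by `normal', even for $\gm$ over $\mathbb C$ (see \ref{ex-normal}). The theorem should also be compared with the situation at a single point of $X$. If $G$ is semisimple and the characteristic divides $|\pi_1(G)|$, then Haines, Louren\c co and Richarz \cite{HLR} show that the affine Grassmannian is nonreduced and contains nonnormal Schubert varieties.

Our second theorem gives the exact range of validity of reducedness. A \emph{generic field} of $X$ is the function field of an irreducible component of $X_{\bar k}$, where $k$ is the residue field at a generic point of $\Spec\Lambda$.

\begin{thm}\label{thmB}
Assume that $\Lambda$ is a field, or that every connected component of $G_K$ has a $K$-point for every generic field $K$. Then $\GR$ is reduced if and only if $G_K^0$ is unirational over $K$ for every generic field $K$.
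\end{thm}

Reductive groups are unirational, and so are smooth connected affine groups over perfect fields \cite[Thm.~18.2]{B}. This gives:

\begin{cor}
$\GR$ is reduced in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is a field of characteristic zero, and $G$ is arbitrary.
\item $\Lambda$ is flat over $\BZ$, and the $G_K$ are connected.
\item The $G_K$ are reductive; for example, $G$ is a parahoric group scheme.
\item $G$ is pulled back from a smooth affine group scheme over $\Lambda$.
\end{enumerate}
\end{cor}

The unirationality condition can fail in positive characteristic (\ref{ex-wound}), and some hypothesis on components is needed when $\Lambda$ is not a field (\ref{ex-comp}). We do not determine which of the group schemes outside Theorem~\ref{thmA} have a seminormal Ran Grassmannian.

\subsection{Outline of the proof}
The remaining sections go as follows.
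\begin{enumerate}[label=\arabic*.,start=2]
\item We restate both properties in terms of finite type subschemes of the $\Gr_I$. The use of the amalgamation property, and the idea of testing on infinitesimal neighborhoods, come from \cite{T}.
\item We show that a loop may be deformed with no regard for where its poles go. Sufficiently many extra marked points absorb the new poles (Lemma~\ref{absorb}). This takes the place of the arguments with tangent vectors and exponentials in \cite{T}.
\item We prove Theorem~\ref{thmA}. The space of ways to absorb a generic polar divisor is seminormal, by a presentation of the kind introduced by Goresky, Kottwitz and MacPherson \cite{GKM}. A Noetherian induction then yields the theorem.
\item We prove weak approximation for unirational groups over function fields of curves, and we find suitable quotients of the groups that are not unirational. Here we rely on results of Rosengarten \cite{R1,R2} and of Overkamp and Suzuki \cite{OS}.
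\item We prove Theorem~\ref{thmB} and give the examples.
\end{enumerate}
Theorem~\ref{thmA} does not depend on the last two sections.

\section{Pieces of the Ran Grassmannian}

This section contains the formal part of the argument. It ends with one criterion for reducedness and one for seminormality.

\subsection{Good points}\label{pieces}

A surjection $J\to I$ induces a closed embedding $\Delta:\Gr_I\to\Gr_J$. Any two surjections onto $I$ fit into a commutative square of surjections, by taking their fibered product. Hence, in the colimit of a functor $\mathcal S^{\mathrm{op}}\to\mathrm{Set}$, elements indexed by $I_1$ and $I_2$ are equal exactly when they have the same image under some pair of surjections $J\to I_1$, $J\to I_2$ \cite[Lem.~2.2.2]{T}. In particular, $\colim_I\Gr_I^{\red}\to\GR$ is a monomorphism.

\begin{defn}
A \emph{piece} is a closed subscheme $Y\subset\Gr_I$ of finite type over $\Lambda$. An \emph{enlargement} $Y\to Y'$ is a piece $Y'\subset\Gr_J$ together with a surjection $J\to I$ such that $\Delta(Y)\subset Y'$.

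A point $\xi\in\Gr_I(S)$, with $S$ quasi-compact, is \emph{good} if $\Delta\xi$ factors through a reduced piece for some $J\to I$. It is equivalent to ask that $\Delta\xi$ factor through some reduced quasi-compact scheme mapping to $\Gr_J$.
\end{defn}

Thus $\GR$ is reduced if and only if the tautological point of every piece is good.

\begin{lem}\label{descent}
Let $S_1\sqcup\dots\sqcup S_r\to S$ be a schematically dominant map of Noetherian schemes. If $\xi\in\Gr_I(S)$ is good on each $S_l$, then $\xi$ is good.
\end{lem}

\begin{proof}
By amalgamation, a single surjection $J\to I$ and a single reduced piece $Y'\subset\Gr_J$ serve for all $S_l$. The preimage of $Y'$ in $S$ is a closed subscheme through which every $S_l$ factors, so it equals $S$.
\end{proof}

\subsection{Seminormalization}

We recall some standard facts \cite{Sw,GT}. A ring is seminormal if, whenever $b^3=c^2$, there is a unique $a$ with $a^2=b$ and $a^3=c$. Seminormal rings are reduced, and a limit of seminormal rings is seminormal. Every map from a seminormal scheme to a scheme $Y$ factors uniquely through the seminormalization $Y^{\sn}\to Y$. The latter is a homeomorphism and induces isomorphisms of residue fields. We identify the underlying spaces, so that $\oh_Y\subset\oh_{Y^{\sn}}$ when $Y$ is reduced. For excellent schemes, seminormalization is finite and commutes with regular base change \cite[\S5]{GT}.

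\subsection{Two criteria}\label{AyRy}

For a point $y$ of a piece $Y$, let $A_y$ be the completion of the strict henselization of $\oh_{Y,y}$. Embed an affine neighborhood of $y$ as a closed subscheme of $\BA^N_\Lambda$, and let $R_y\twoheadrightarrow A_y$ be the corresponding ring for $\BA^N_\Lambda$. By excellence, the maps $\Spec A_y\to Y$ and $\Spec R_y\to\Spec\Lambda$ are regular. So $R_y$ is reduced and flat over $\Lambda$, and it is seminormal if $\Lambda$ is.

\begin{lem}\label{crit-red}
Suppose that the tautological point over $A_y/\m^n$ is good for every piece $Y$, every $y\in Y$, and every $n$. Then $\GR$ is reduced.
\end{lem}

\begin{proof}
Let $y$ run over the associated points of $Y$. By primary decomposition, $\bigsqcup_y\Spec A_y/\m^n\to Y$ is schematically dominant for large $n$. Apply Lemma~\ref{descent}.
\end{proof}

\begin{lem}\label{crit-sn}
Suppose that every piece $Y$ has an enlargement $Y\to Y'$ which lifts to a map $Y\to Y'^{\sn}$. Then $\GR$ is seminormal, and Theorem~\ref{thmA}(ii) holds.
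\end{lem}

\begin{proof}
The map $\colim_I\Gr_I^{\sn}\to\GR$ is clearly surjective. Consider two $S$-points of its source with the same image. By \ref{pieces}, we may represent them by points of $Y^{\sn}$, for a single piece $Y$, which have the same image in $Y$. By the universal property, the natural map $Y^{\sn}\to Y'^{\sn}$ equals the composite $Y^{\sn}\to Y\to Y'^{\sn}$. So the two points agree in $Y'^{\sn}$, which proves injectivity.

Finally, $Y'^{\sn}$ is quasi-projective. By Jouanolou's trick \cite[Lem.~1.5]{J}, there is a torsor $T\to Y'^{\sn}$ under a vector bundle with $T$ affine. This $T$ is seminormal, and every map from an affine scheme to $Y'^{\sn}$ lifts to it.
\end{proof}

\section{Loops and their poles}

We now describe points of $\Gr_I$ over complete local rings by loops, and we explain how to turn a deformation of the loops into a deformation of the point.

\subsection{Loops}\label{loops}

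A \emph{test ring} is a complete Noetherian local $\Lambda$-algebra with separably closed residue field. Maps between test rings are local. For a test ring $A$ with residue field $\kappa$, put
\[
\K_A=A\ps{t}_{\m_AA\ps{t}} .
\]
This is a local ring with residue field $\kappa\ls t$. By Weierstrass preparation, it is the union of its subrings $A\ps t[1/f]$, where $f$ runs over the \emph{distinguished} polynomials, that is, the monic polynomials congruent to a power of $t$ modulo $\m_A$. Its units have the form $vh/h'$ with $v\in A\ps t^\times$ and $h,h'$ distinguished. If $A$ is Artinian, then $\K_A=A\ls t$.

Let $(x_i)\in X^I(A)$, and let $\Sigma\subset X(\kappa)$ be the set of reductions of the $x_i$. For each $\sigma\in\Sigma$, fix an index $i_\sigma$ such that $x_{i_\sigma}$ reduces to $\sigma$, and an \'etale coordinate $u_\sigma$ on $X$ near the image of $\sigma$. The function $t=u_\sigma-u_\sigma(x_{i_\sigma})$ identifies the completed local ring of $X_A$ at $\sigma$ with $A\ps t$. It also identifies the $A$-points of $X$ reducing to $\sigma$ with the elements of $\m_A$, and $x_{i_\sigma}$ corresponds to $0$.

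Every $G$-torsor over $A\ps t$ is trivial. By Beauville--Laszlo gluing \cite[\S3.1]{HR}, the set of points of $\Gr_I(A)$ with marked points $(x_i)$ is therefore
\[
\prod_{\sigma\in\Sigma}G\Big(A\ps t\Big[\prod_{x_i\equiv\sigma}(t-x_i)^{-1}\Big]\Big)\Big/G(A\ps t).
\]
We represent such a point by its \emph{loops} $g_\sigma\in G(\K_A)$.

\subsection{Absorbing poles}

Let $R$ be a test ring, and let $f_\sigma\in R[t]$, for $\sigma\in\Sigma$, be distinguished polynomials of degrees $d_\sigma$. For $m\ge\max d_\sigma$, introduce variables $z=(z_{\sigma j})$ with $\sigma\in\Sigma$ and $1\le j\le m$. Let $F_m(R)$ be the universal quotient of $R\ps z$ over which
\[
f_\sigma\ \text{ divides }\ \prod_{j=1}^m(t-z_{\sigma j})\qquad\text{for all }\sigma .
\]
Its ideal is generated by the coefficients of the remainders, and $F_m(R)$ is again a test ring. For a map $R\to B$ of test rings, we define $F_m(B)$ using the images of the $f_\sigma$.

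\begin{lem}\label{absorb}
Suppose that $R$ is reduced, and let $n\ge1$. For all sufficiently large $m$, the map $R\ps z\to R/\m_R^n$ given by $z\mapsto0$ factors through $F_m(R)^{\red}$.
\end{lem}

\begin{proof}
The universal $R$-algebra over which all $f_\sigma$ split into linear factors is finite free and local. Let $R_1$ be its reduction. Since $R$ is reduced, $R\subset R_1$. Write $f_\sigma=\prod_{l=1}^{d_\sigma}(t-a_{\sigma l})$ with $a_{\sigma l}\in\m_{R_1}$. By Artin--Rees, there is an $e\ge1$ with $\m_{R_1}^e\cap R\subset\m_R^n$.

Let $m\ge e\max d_\sigma$. Among the variables $z_{\sigma j}$, choose pairwise disjoint \emph{blocks} $Z_{\sigma l}$ of $e$ variables each, one for each root $a_{\sigma l}$. Put $w_{\sigma j}=z_{\sigma j}-a_{\sigma l}$ if $z_{\sigma j}\in Z_{\sigma l}$, and $w_{\sigma j}=z_{\sigma j}$ if $z_{\sigma j}$ lies in no block. Then $R_1\ps z=R_1\ps w$.

Let $h\in R\ps z$ be nilpotent in $F_m(R)$. Choose one variable from each block and set the corresponding $w$ equal to zero. The resulting quotient of $R_1\ps w$ is reduced, and the divisibility conditions hold over it. So $h$ vanishes there. Since this is true for every choice, each monomial in $w$ that occurs in $h$ contains all the variables of some block. Hence $h$ lies in the ideal generated by the products $\prod_{z_{\sigma j}\in Z_{\sigma l}}(z_{\sigma j}-a_{\sigma l})$. Setting $z=0$ gives $h(0)\in\m_{R_1}^e\cap R\subset\m_R^n$.
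\end{proof}

\subsection{Lifts}\label{lifts}

Let $A$ be a test ring and $\xi\in\Gr_I(A)$. A \emph{lift} of $\xi$ consists of:
\begin{itemize}
\item a surjection $R\to A$ of test rings, and points $\tilde x_i\in X(R)$ lifting the $x_i$;
\item distinguished polynomials $f_\sigma\in R[t]$, and elements $\tilde g_\sigma\in G(R\ps t[1/f_\sigma])$ whose images in $G(\K_A)$ are loops representing $\xi$.
\end{itemize}
The $\tilde x_i$ always exist, because $X$ is smooth. No relation between the $f_\sigma$ and the $\tilde x_i$ is required, so a lift need not define a point of $\Gr_I(R)$.

Let $J=I\sqcup(\Sigma\times\{1,\dots,m\})$. It maps onto $I$ by the identity on $I$ and by $(\sigma,j)\mapsto i_\sigma$. A lift does define a point
\[
\xi_m\in\Gr_J(F_m(R)),
\]
with marked points $\tilde x_i$ and $z_{\sigma j}$, and with loops $\tilde g_\sigma$.

\begin{cor}\label{lift-good}
If $A$ is Artinian and $\xi$ has a lift with $R$ reduced, then $\xi$ is good.
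\end{cor}

\begin{proof}
For large $m$, Lemma~\ref{absorb} gives a map $F_m(R)^{\red}\to A$ which extends $R\to A$ and sends $z$ to $0$. The pullback of $\xi_m$ along this map is $\Delta\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}

In this section we assume (a) or (b) of Theorem~\ref{thmA}. We construct lifts for which all the rings $F_m(R)$ are seminormal. We then show that a function on the seminormalization of a large piece restricts to a regular function on a smaller one, first approximately and then exactly.

\subsection{Factorizations of a split polynomial}

The ring $P$ in the next lemma is a base change of the torus-equivariant cohomology of a partial flag variety, and $P'$ is its presentation in the style of \cite{GKM}. We include a proof because the coefficients are arbitrary.

\begin{lem}\label{gkm}
Let $C$ be a seminormal test ring, let $D=C\ps{z_1,\dots,z_m}$, and let $d_1+\dots+d_s=m$. Let $P$ be the $D$-algebra classifying factorizations $\prod_j(t-z_j)=h_1\cdots h_s$ with $h_l$ monic of degree $d_l$. Then $P$ is a seminormal test ring.
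\end{lem}

\begin{proof}
The algebra $P$ is a base change of $\BZ[z]^{S_m}\subset\BZ[z]^{S_{d_1}\times\dots\times S_{d_s}}$, so it is finite free over $D$. It has a single point over the closed point of $D$, so it is a test ring.

Let $\mathcal W$ be the set of maps $w:\{1,\dots,m\}\to\{1,\dots,s\}$ with fibers of sizes $d_1,\dots,d_s$. Each $w$ gives a factorization over $D$. Together these define a map
\[
P\to P'=\big\{(a_w)\in D^{\mathcal W}: a_w\equiv a_{w\circ(ij)}\bmod(z_i-z_j)\ \text{ for all }w\text{ and }i<j\big\}.
\]
The rings $D$ and $D/(z_i-z_j)$ are power series rings over $C$, hence seminormal. So their finite limit $P'$ is seminormal, and it suffices to show that $P=P'$.

Let $U\subset\Spec D$ be the open set on which at most one of the differences $z_i-z_j$, $i<j$, vanishes. Localize at a point of $U$, and say that all differences other than $z_1-z_2$ are units there. Then $(t-z_1)(t-z_2),\,t-z_3,\dots,t-z_m$ are pairwise coprime. So $P$ is a product of rings, indexed by the orbits of the transposition $(12)$ on $\mathcal W$. A fixed point contributes $D$, and an orbit of size two contributes
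\[
D[a]/\big((a-z_1)(a-z_2)\big)\simeq D\times_{D/(z_1-z_2)}D .
\]
Hence $P\to P'$ is an isomorphism over $U$.

Any two distinct differences form a regular sequence in $D$, so $\Gamma(U,\oh)=D$. Since $P$ is free and $P'\subset D^{\mathcal W}$, we get $\Gamma(U,P)=P$ and an injection $P'\hookrightarrow\Gamma(U,P')=P$. The composite $P\to P'\hookrightarrow P$ is the identity, so $P=P'$.
\end{proof}

\subsection{Lifts with generic poles}

\begin{lem}\label{generic}
Let $y$ be a point of a piece. The tautological point over $A=A_y$ has a lift for which $R$ and all the rings $F_m(R)$ are seminormal.
\end{lem}

\begin{proof}
Let $R_0=R_y$ be the seminormal ring of \ref{AyRy}, and lift the marked points to $R_0$. Fix $\sigma$.

In case (a), $G$ is split over the strictly henselian ring $R_0\ps t$. Its big cell contains an open subscheme $\Omega\simeq\gm^r$ which is dense in every fiber. In case (b), $R_0$ contains $\bar\Lambda$. After multiplying $g_\sigma$ on the right by an element of $G(\bar\Lambda)$, we may replace $G$ by $G^0$. As a variety over $\bar\Lambda$, this group is the product of an affine space and a reductive group, so again there is such an $\Omega$.

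The local ring $\K_A$ has an infinite residue field. So we can choose $\omega_2\in\Omega(\K_A)$ such that $\omega_1=g_\sigma\omega_2$ also lies in $\Omega(\K_A)$. Each coordinate of $\omega_1$ and $\omega_2$ is a unit of $\K_A$, which we write as $vh/h'$ as in \ref{loops}. Lift each $v$ to a unit of $R_0\ps t$. Replace each $h$ and $h'$ by a monic polynomial of the same degree whose lower coefficients are new independent variables.

Do this for all $\sigma$, let $c$ be the list of new variables, and put $R=R_0\ps c$. Map $R$ onto $A$ by sending each variable to the coefficient that it replaces. Let $f_\sigma$ be the product of the new polynomials attached to $\sigma$. We have constructed $\tilde\omega_1,\tilde\omega_2\in\Omega(R\ps t[1/f_\sigma])$, and $\tilde g_\sigma=\tilde\omega_1\tilde\omega_2^{-1}$ gives a lift.

To specify the coefficients $c$ so that $f_\sigma$ divides $\prod_j(t-z_{\sigma j})$ is to factor that product into monic polynomials of prescribed degrees, one of them being the cofactor of $f_\sigma$. So $F_m(R)$ is obtained from $R_0$ by applying the construction of Lemma~\ref{gkm} once for each $\sigma$. It is therefore seminormal.
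\end{proof}

\begin{cor}\label{A-red}
$\GR$ is reduced.
\end{cor}

\begin{proof}
A lift over $A_y$ is also a lift over $A_y/\m^n$. Apply Corollary~\ref{lift-good} and Lemma~\ref{crit-red}.
\end{proof}

\subsection{Functions on seminormalizations}

\begin{prop}\label{approx}
Let $Y$ be a reduced piece, let $y\in Y$, and put $A=A_y$ and $B=A^{\sn}$. For every $n$, there is an enlargement $Y\to Y'$ such that the natural map $\oh_{Y'^{\sn},y}\to B$ takes values in $A+\m_B^n$.
\end{prop}

\begin{proof}
Let $\xi\in\Gr_I(A)$ be the tautological point, and choose a lift $R\to A$ as in Lemma~\ref{generic}. By Lemma~\ref{absorb}, applied to the reduced test ring $B$, we can choose $m$ so that $z\mapsto0$ defines a map
\[
\varepsilon:F_m(B)^{\red}\to B/\m_B^n .
\]

With $J$ as in \ref{lifts}, we have two points of $\Gr_J$. The first is $\xi_m$, defined over $F_m(R)$. The second is a point $\xi^+$ over $B\ps z$, obtained from $\xi$ by keeping the torsor and the trivialization and adding the marked points $z_{\sigma j}$. Over $F_m(B)$ these points have the same marked points and the same loops, so they are equal. Let $Y'\subset\Gr_J$ be a piece which contains $\Delta(Y)$ and through which both points factor.

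The rings $F_m(R)$ and $B\ps z$ are seminormal, so both points lift uniquely to $Y'^{\sn}$. In both cases the closed point maps to $y$. Thus an element $\phi\in\oh_{Y'^{\sn},y}$ has pullbacks $\phi_1\in F_m(R)$ and $\phi_2\in B\ps z$. By uniqueness of lifts to $Y'^{\sn}$, these agree in $F_m(B)^{\sn}$, and hence in its subring $F_m(B)^{\red}$. Therefore $\varepsilon(\phi_1)=\varepsilon(\phi_2)$.

Now $\phi_1$ is represented by an element of $R\ps z$, so $\varepsilon(\phi_1)$ lies in the image of $A$. On the other hand, $\xi^+$ restricts to $\Delta\xi$ at $z=0$. So $\phi_2(0)$ is the image of $\phi$ in $B$, and $\varepsilon(\phi_2)$ is its class modulo $\m_B^n$.
\end{proof}

\subsubsection{End of the proof}
We check the hypothesis of Lemma~\ref{crit-sn}. By Corollary~\ref{A-red}, we may assume that the piece $Y$ is reduced. For an enlargement $Y\to Y'$, let $\N(Y')$ be the image of $\oh_{Y'^{\sn}}$ in $\oh_{Y^{\sn}}$. This is a coherent $\oh_Y$-algebra containing $\oh_Y$, and it can only shrink when $Y'$ is enlarged further. If $\N(Y')=\oh_Y$, then the map $\oh_{Y'^{\sn}}\to\oh_Y$ gives the desired lift $Y\to Y'^{\sn}$.

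Since $Y$ is Noetherian, we may choose $Y'$ so that the support of $\N(Y')/\oh_Y$ is minimal. We may take $Y'$ reduced. Suppose that this support is nonempty, and let $y$ be one of its generic points. Let $A'\twoheadrightarrow A$ be the completed strict henselizations of $Y'$ and $Y$ at $y$. The ring $N=\N(Y')_y\otimes_{\oh_{Y,y}}A$ is the image of $A'^{\sn}$ in $A^{\sn}$. It is local, and $N/A$ has finite length by the choice of $y$. Hence $\m_N^n\subset A$ for some $n$.

Apply Proposition~\ref{approx} to $Y'$, $y$ and $n$, and let $Y'\to Y''$ be the resulting enlargement. The image of $\N(Y'')_y$ in $A^{\sn}$ lies in $A+\m_N^n=A$. By faithful flatness, $\N(Y'')_y=\oh_{Y,y}$. This contradicts minimality, and the theorem follows. \hfill$\square$

\section{Unirational groups}

This section supplies the group theory for Theorem~\ref{thmB}. Here a \emph{group} is a smooth connected affine group over a field, and a subscript $s$ denotes a separable closure.

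\subsection{Known results}\label{known}

Let $K$ be a field of characteristic $p>0$ with $[K:K^p]=p$. For a power $q$ of $p$ and an affine $K$-variety $Z$, let $Z^{(1/q)}$ be the Weil restriction of $Z$ along the $q$-th power map $K\to K$. The \emph{relative perfection} is $Z^{\RP}=\varprojlim_qZ^{(1/q)}$. The canonical maps $Z^{\RP}\to Z^{(1/q)}\to Z$ are bijective on $K_s$-points. Put $U_n=(\operatorname{Res}_{K^{1/p^n}/K}\gm)/\gm$. We use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The maximal unirational subgroup of a $K$-group is normal, and its formation commutes with separable extensions of $K$. Cartan subgroups of a unirational group are unirational. A unirational unipotent group which is \emph{wound}, that is, contains no $\mathbb G_a$, is commutative. See \cite[Thms.~1.5 and~1.6, and \S7, especially Prop.~7.12]{R1}.
\item\label{F2} An extension of unirational $K$-groups is unirational \cite[Thm.~2.4]{R2}.
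\item\label{F3} The category of relative perfections of commutative wound unirational unipotent $K$-groups is equivalent to the category of finite \'etale commutative $K$-group schemes of $p$-power order. Under this equivalence, $U_n^{\RP}$ corresponds to $\BZ/p^n$ \cite[Thm.~1.3]{OS}.
\item\label{F4} Suppose that $K$ is the function field of a smooth curve over an algebraically closed field. Then a commutative $K$-group with no nontrivial unirational subgroup has a N\'eron model of finite type over that curve \cite[Thm.~1.2(1)]{OS}.
\item\label{F5} For a group $H$ over any field, the variety $\mathcal T$ of maximal tori is smooth and rational. The universal Cartan subgroup $\mathcal C\to\mathcal T$ is smooth, and $\mathcal C\to H$ is birational \cite[XIII~3.1, XIV~6.1]{SGA3}; see also \cite{BS}.
\end{enumerate}

\subsection{Weak approximation}

The reduction to Cartan subgroups in the next proof is a classical device in the study of weak approximation for reductive groups.

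\begin{prop}\label{wa}
Let $E$ be the function field of a curve over an algebraically closed field, and let $L$ be its henselization at a valuation of rank one. If $H$ is a unirational $E$-group, then $H(E)$ is dense in $H(L)$.
\end{prop}

\begin{proof}
Say that a smooth $E$-variety $Z$ satisfies WA if $Z(E)$ is dense in $Z(L)$. The field $E$ is dense in $L$, and the implicit function theorem holds over $L$ \cite[\S3.1]{GGM}. Consequently:
\begin{itemize}
\item WA is a birational invariant of smooth varieties, and it holds for rational ones.
\item If $Z\to Z'$ is surjective on $L$-points and $Z$ satisfies WA, then so does $Z'$.
\item If $Z\to Z'$ is smooth, and if $Z'$ and all fibers over $Z'(E)$ satisfy WA, then so does $Z$.
\end{itemize}
By Tsen's theorem, $E$ and $L$ are $C_1$ fields, so tori over them have trivial $H^1$ \cite[X, \S7]{Se}. We proceed in three steps.

\emph{Tori.} A torus is the quotient of a quasi-trivial torus by a subtorus. The quotient map is surjective on $L$-points and its source is rational. So tori satisfy WA.

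\emph{Wound groups.} Let $W\ne1$ be a wound unirational unipotent group. Then the characteristic $p$ is positive and $[E:E^p]=p$. By \ref{F1} and \ref{F3}, $W$ is commutative, and over $E_s$ we have $W^{\RP}\simeq\prod_iU_{n_i}^{\RP}$. Fix $n\ge\max n_i$, and consider the finite Galois module
\[
M=\Hom_{E_s}(U_n^{\RP},W^{\RP}).
\]
Raising to the power $p^n$ identifies $U_n(E_s)$ with $E_s^\times/p^n$. We claim that evaluation gives an isomorphism of Galois modules
\[
M\otimes E_s^\times\xrightarrow{\ \sim\ }W(E_s).
\]
It suffices to check bijectivity for $W=U_m$ with $m\le n$. Then $M$ is cyclic of order $p^m$ by \ref{F3}. The homomorphism $U_n\to U_m$ induced by $a\mapsto a^{p^{n-m}}$ is the projection $E_s^\times/p^n\to E_s^\times/p^m$ on points. It has order $p^m$, so it generates $M$, and the claim follows.

For large $q$, each $\mu\in M$ is induced by a morphism $U_n^{(1/q)}\to W$ over $E_s$. This morphism is unique, being determined by its effect on $E_s$-points. The sum of these morphisms over all $\mu$ is therefore Galois equivariant. It descends to a morphism $Z\to W$, where $Z$ is the Weil restriction of $U_n^{(1/q)}$ along the finite \'etale $E$-scheme defined by the Galois set $M$. Since $U_n$ is open in a projective space, $Z$ is a smooth rational variety. On $E_s$-points, $Z\to W$ is the natural map $\BZ[M]\otimes E_s^\times/p^n\to M\otimes E_s^\times$.

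Let $M'$ be the kernel of $\BZ[M]\to M$. Since $E_s^\times$ has no $p$-torsion, the sequence
\[
1\to M'\otimes E_s^\times\to\BZ[M]\otimes E_s^\times\to M\otimes E_s^\times\to1
\]
is exact. Its left term is the group of $E_s$-points of a torus, so it remains exact on taking invariants under $\operatorname{Gal}(E_s/L)$. Hence $Z(L)\to W(L)$ is surjective, and $W$ satisfies WA.

\emph{The general case.} By \ref{F5} and the fibration principle above, it suffices to treat the Cartan subgroups $C$ of $H$ which are defined over $E$. These are unirational, by \ref{F1} in positive characteristic. Let $T$ be the maximal torus of $C$. The unipotent group $C/T$ is an extension of a wound group $W$ by a split unipotent group \cite[Thm.~B.3.4]{CGP}, and $W$ is unirational. The fibers of $C/T\to W$ over $E$-points are affine spaces. The fibers of $C\to C/T$ over $E$-points are isomorphic to $T$, since $H^1(E,T)=1$. Two applications of the fibration principle finish the proof.
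\end{proof}

\subsection{Groups which are not unirational}

\begin{lem}\label{quot}
Let $K$ be as in \ref{known}, and let $H$ be a $K$-group which is not unirational. Then there is a smooth surjection $H\to Q$ onto a commutative group $Q\ne1$ which has no nontrivial unirational subgroup.
\end{lem}

\begin{proof}
By \ref{F1} and \ref{F2}, the quotient of $H$ by its maximal unirational subgroup is nontrivial and has no nontrivial unirational subgroup. Among all quotients of $H$ by smooth normal subgroups which have these two properties, choose $Q$ of minimal dimension. It contains no nontrivial torus, so it is unipotent, and its largest smooth connected central subgroup $Z$ is nontrivial.

Work over $K_s$, as \ref{F1} allows. Let $N/Z$ be a unirational subgroup of $Q/Z$. For $u\in Q(K_s)$, the map $h\mapsto uhu^{-1}h^{-1}$ descends to a morphism $N/Z\to Q$ preserving the identity. Its image generates a unirational subgroup of $Q$, so it is trivial. Thus $N$ is central, and $N=Z$. So $Q/Z$ has no nontrivial unirational subgroup, and minimality forces $Q=Z$.
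\end{proof}

\section{Proof of Theorem~\ref{thmB}}

For sufficiency, we reduce to points over truncated discrete valuation rings and lift them by weak approximation. For necessity, we map to the Grassmannian of a N\'eron model, whose geometric points are all trivial.

\subsection{Sufficiency}

Assume that all $G_K^0$ are unirational. If $\Lambda$ is a field, Lemma~\ref{descent} allows us to assume that it is algebraically closed. By Lemma~\ref{crit-red}, we must show that each point $\xi$ over a ring $A=A_y/\m^n$ is good.

\subsubsection{Reduction to valuation rings}
The ring $R_y$ is reduced and complete. Choose local maps $R_y\to V_l$ to complete discrete valuation rings with algebraically closed residue fields, whose kernels are the minimal primes of $R_y$. Write $\varpi$ for a uniformizer of any $V_l$. The kernels $\mathfrak a_e$ of $R_y\to\prod_lV_l/\varpi^e$ form a decreasing sequence of open ideals with zero intersection. By Chevalley's lemma, $A$ is a quotient of $R_y/\mathfrak a_e$ for some $e$.

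Since $X$ and $G$ are smooth, the marked points and loops of $\xi$ lift along $R_y/\mathfrak a_e\to A$. They define a point of $\Gr_I(R_y/\mathfrak a_e)$, because both rings are Artinian. It suffices to show that this point is good, and by Lemma~\ref{descent} we may check this over each $V_l/\varpi^e$.

So we may assume that $A=V/\varpi^e$, where $V$ is one of the $V_l$. Let $\kappa$ and $F$ be its residue field and fraction field. Since $R_y$ is flat over $\Lambda$, the point $\Spec F$ lies over a generic point of $\Spec\Lambda$.

\subsubsection{Lifting the loops}
Fix $\sigma\in\Sigma$. Choose an \'etale neighborhood $U\to X_V$ of $\sigma$ such that the torsor underlying $\xi$ is trivial on $U_A$. Let $\oh\subset\K_V$ be the local ring of $U$ at the generic point of the component of the special fiber through $\sigma$. Using the trivialization on $U_A$, we may take $g_\sigma\in G(\oh/\varpi^e)$.

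Let $V'$ run over the integral closures of $V$ in the finite extensions of $F$ inside $\bar F$. Each $\oh\otimes_VV'$ is a discrete valuation ring contained in $\K_{V'}$. Their union $\bar\oh$ is a valuation ring of rank one. Its fraction field $E$ is the function field of a curve over $\bar F$, and it contains a generic field $K$ of $X$. So $G_E^0$ is unirational. Let $\bar\oh^h$ be the henselization of $\bar\oh$, with fraction field $L$. By smoothness, $g_\sigma$ lifts to an element $\gamma\in G(\bar\oh^h)$.

We claim that the connected component of $G_E$ containing $\gamma$ has an $E$-point. If every component of $G_K$ has a $K$-point, this is clear. If $\Lambda$ is an algebraically closed field, then $V\simeq\kappa\ps\varpi$ as a $\Lambda$-algebra, and we may take $U=U_0\times_\kappa V$ with $U_0$ connected and \'etale over $X_\kappa$. Then $\oh$ contains its residue field $K_0=\kappa(U_0)$, and $\Spec\oh\to X$ factors through $\Spec K_0$. The point $\gamma$ lies in the same component of $G_{K_0}$ as its reduction, which is a $K_0$-point. This proves the claim.

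By the claim and Proposition~\ref{wa}, $\gamma$ lies in the closure of $G(E)$. The elements of $G(\bar\oh^h)$ congruent to $\gamma$ modulo $\varpi^e$ form an open subset of $G(L)$. So one of them lies in $G(E)\cap G(\bar\oh^h)=G(\bar\oh)$, and hence in $G(\oh\otimes_VV')$ for some $V'$. This gives an element $\tilde g_\sigma\in G(\K_{V'})$ congruent to $g_\sigma$ modulo $\varpi^e$.

Choose one $V'$ which works for all $\sigma$. The pullback of $\xi$ to $V'/\varpi^e$ then has a lift to the reduced ring $V'$, so it is good by Corollary~\ref{lift-good}. Since $V/\varpi^e\to V'/\varpi^e$ is injective, $\xi$ is good by Lemma~\ref{descent}. \hfill$\square$

\subsection{Necessity}

Suppose that $G_K^0$ is not unirational. The residue field $k$ at a generic point of $\Spec\Lambda$ is a localization of $\Lambda$, and reducedness of $\GR$ passes to localizations. So we may assume that $\Lambda=k$. Its characteristic $p$ is positive.

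Choose $G_K^0\to Q$ as in Lemma~\ref{quot}. By \ref{F4} and spreading out, there is an open curve $U\subset X_{\bar k}$ with function field $K$ over which:
\begin{itemize}
\item $Q$ has an affine N\'eron model $\Q$;
\item $G_K^0$ extends to an open and closed subgroup $G^0\subset G|_U$ with finite \'etale quotient;
\item $G^0_K\to Q$ extends to a smooth homomorphism $G^0\to\Q$.
\end{itemize}
These data descend to a finite extension $k'$ of $k$. Let $q$ be the inseparable degree of $k'/k$. If $C$ is a reduced $k$-algebra, then every nilpotent $b\in C\otimes_kk'$ satisfies $b^q=0$, because $b^q$ lies in a separable base change of $C$.

A section of a finite \'etale cover of $U_S$ extends uniquely across the graphs of the marked points. Indeed, the complement of these graphs in a strict localization of $U_S$ is connected. Hence $\Gr_{G,U^J}=\Gr_{G^0,U^J}$, and we obtain maps
\[
\rho:\Gr_{G,X^J}|_{U^J}\to\Gr_{\Q,U^J},
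\]
defined over $k'$ and compatible with the embeddings $\Delta$. The unit section of the target is a closed subscheme. It contains every $\bar k$-point: by the N\'eron property, applied over the henselizations of $U$, a generic section of a $\Q$-torsor on $U$ extends to all of $U$.

Fix $\sigma\in U(\bar k)$ and put $A=\bar k[\epsilon]/\epsilon^{q+1}$. Choose $v\in\Lie(G^0)\otimes\bar k\ls t$ whose image in $\Lie(\Q)\otimes\bar k\ls t$ has a pole. By smoothness, the loop $1+\epsilon v$ over $\bar k[\epsilon]/\epsilon^2$ lifts to $G^0(A\ls t)$. This defines a point $\xi\in\Gr_{G,X}(A)$ with marked point $\sigma$. The preimage of the unit section under $\rho(\xi)$ is the closed subscheme $\epsilon=0$.

Suppose that $\Delta\xi$ factors through a reduced piece $Y$. Let $T$ be an affine open neighborhood of the image of $\Spec A$ in $Y_{k'}$ which lies over $U^J$. Let $\mathfrak b\subset\oh(T)$ be the ideal of the preimage of the unit section. This preimage contains all $\bar k$-points of $T$, so every element of $\mathfrak b$ is nilpotent, and has $q$-th power zero. But $\mathfrak bA=(\epsilon)$, so some element of $\mathfrak b$ maps to a unit multiple of $\epsilon$. This gives $\epsilon^q=0$, a contradiction. So $\xi$ is not good, and $\GR$ is not reduced. \hfill$\square$

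\subsection{Examples}

\subsubsection{Failure of normality}\label{ex-normal}
Let $G=\gm$ and $X=\BA^1$ over a field $k$. Consider the point over $k[\epsilon]/\epsilon^2$ with marked point $0$ and loop $1+\epsilon t^{-1}$. It does not factor through any integral scheme $T$, and hence not through any normal scheme.

Indeed, we may assume that $T$ is affine, so that it maps to some $\Gr_J$. The corresponding divisor has the form $\sum_jn_j[x_j]$ over the generic point of $T$, and hence over all of $T$, since $\Gr_J$ is separated. All the $x_j$ must restrict to $0$ over $k[\epsilon]/\epsilon^2$. So the restricted divisor is an integer multiple of $[0]$, whereas the divisor of $1+\epsilon t^{-1}$ is not.

\subsubsection{Failure of reducedness}\label{ex-wound}
Let $k$ have characteristic $p\ge3$ and let $X=\Spec k[t]$. The equation $y^p-y=tx^p$ defines a smooth affine subgroup $G\subset\mathbb G_a^2$ over $X$. The projective closure of $G_{\bar k(t)}$ is a regular plane curve of arithmetic genus $(p-1)(p-2)/2>0$. By L\"uroth's theorem it is not unirational, so $\GR$ is not reduced.

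\subsubsection{The hypothesis on components}\label{ex-comp}
Let $\Lambda=\mathbb C\ps s$ and $X=\Spec\Lambda[t]$. Twist $\BZ/3$ by the double cover $w^2=t(t-s)$, and extend it by the trivial group over the branch locus. The result is the \'etale affine group scheme
\[
G=X\sqcup\{w^2=t(t-s),\ w\ne0\}.
\]
The loop $w=t-s/2$ defines a point of $\GR$ over $\mathbb C[s]/s^2$. Suppose that it factors through a reduced $\Lambda$-scheme of finite type, with completed local ring $R$. Then $s\ne0$ in $R$, and $t(t-s)$ is a square in $\K_R$. The same then holds for some complete discrete valuation ring $V$ in place of $R$. This is impossible, because $t$ and $t-s$ generate distinct prime ideals of the factorial ring $V\ps t$.

\end{document}
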